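# Efficient inference on the regression coefficients in the Cox model with a monotone baseline hazard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a regression coefficient in the Cox model can be located when the baseline hazard is known to be monotone. The covariates are arbitrary bounded processes, and the information in the partial likelihood may be zero. We obtain an asymptotic bound on the accuracy of one-sided confidence intervals that are valid uniformly over the model, and show that it is sharp at every monotone baseline hazard. A single procedure attains the bound at all smooth strictly increasing hazards and all constant hazards, whereas no procedure attains it at all monotone hazards. In regular designs we characterize when the partial likelihood is efficient; its loss can be arbitrarily large. The effect of an exposure common to all subjects, which is not identified in the unconstrained model, becomes estimable. The optimal rate is $n^{1/3}$ for exposures with jumps and $n^{1/4}$ for Brownian exposures, and we compute both constants.

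## 1. Introduction

When Cox [10] introduced the proportional hazards model, he listed monotonicity among the restrictions one might place on the baseline hazard $\lambda_0$. He also raised the problem of how such restrictions affect the efficiency of inference on the regression coefficients. Efron [12] and Oakes [21] treated parametric baselines, and Begun et al. [3] showed that the partial likelihood is efficient when $\lambda_0$ is unrestricted. For monotone $\lambda_0$, Lopuhaä and Nane [17] derived the cube root asymptotics of the shape constrained hazard estimators. Likelihood ratio tests [20] and smoothed estimators [16] followed. These papers all keep the partial likelihood estimator of the coefficients. That choice agrees with the general experience that shape constraints do not lower the minimax risk for smooth functionals [15, 24].

We address Cox's problem for monotone hazards in terms of confidence bounds. Coverage is required uniformly over the model, and accuracy is measured at each individual distribution. The best possible accuracy turns out to be governed by one weighted isotonic regression, whatever the covariate process. It is attained by adding to the Cox score a linear functional of the Breslow estimator whose bias has the same sign under every monotone hazard.

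In regular designs with a strictly increasing hazard, the partial likelihood is optimal. At a constant hazard, a bound that is valid for all increasing hazards can be as accurate as parametric exponential regression. The largest gain occurs for covariates shared by all subjects, such as a policy indicator or an interest rate. These cancel from the partial likelihood, yet monotonicity makes their effect estimable if they vary roughly enough.

The closest earlier work concerns regression with a convex parameter set. There, Donoho [11], Cai and Low [7] and Armstrong and Kolesár [2] obtain optimal intervals from least favourable pairs. The last paper covers partially linear models and one-sided intervals optimized at a prescribed function. We borrow this principle, and we take the function-by-function benchmark from Cai, Low and Xia [8]. Rieder [23] gives one-sided bounds over tangent cones for a simple null hypothesis, and shows that the optimal tests can lose their level under a composite one. Ketz and McCloskey [14] exploit sign restrictions on finitely many nuisance parameters. The idea that a rough exposure can be separated from a smoother trend is familiar from spatial confounding [13, 22]. To our knowledge, the attainment with the exact constant for arbitrary Cox designs, the adaptation to the unknown hazard, and the explicit rates and constants are new.

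Section 2 describes the model and the procedure, and Section 3 states the results. The lower bound is proved in Section 4. Section 5 gives an expansion of the test statistic, from which coverage and efficiency are derived in Section 6. The bound is evaluated in Section 7. Three preparatory lemmas are proved in the appendix.

## 2. Definitions and assumptions

We observe $n$ independent copies of $(T,\Delta,Z)$. Here $Z=(Z(t))_{t\le\tau}$ is a jointly measurable covariate process in $\mathbb R^p$, $T=\min(X,C)$ with $C\le\tau$, and $\Delta=\{X\le C\}$, where braces denote an indicator. The law of $(C,Z)$ is called the *design*. Given $(C,Z)$, the event time $X$ has hazard
$$\lambda_0(t)e^{\beta_0'Z(t)},\qquad \lambda_0=e^{\psi_0}.$$
We write $\beta=(\theta,\gamma)$, where $\theta\in\mathbb R$ is the coefficient of interest, and partition other vectors and matrices accordingly. Let $N_i(t)=\Delta_i\{T_i\le t\}$ and $Y_i(t)=\{T_i\ge t\}$, and let $M_i$ be the martingale associated with $N_i$.

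Define $\Phi(\beta,t)=\mathbb E[Y(t)e^{\beta'Z(t)}]$. Let $\mu(t)$ and $v(t)$ be the gradient and Hessian of $\log\Phi(\cdot,t)$ at $\beta_0$. The uncensored times have subdensity $h=\lambda_0\Phi(\beta_0,\cdot)$, and the information in the partial likelihood is $I=\int vh\,dt$. Put $|d|_I^2=d'Id$. The cone of nondecreasing functions in $L_2[0,\tau]$ is denoted by $\mathcal M$.

For a given constant $K$, the model $\mathcal P_K$ consists of all distributions satisfying the following conditions.

**(A1)** $\psi_0\in\mathcal M$; each of $|\psi_0(t)|$, $|Z(t)|$ and $|\beta_0|$ is at most $K$; and $P(C=\tau)\ge1/K$.

**(A2)** The smallest eigenvalue of $I_{\gamma\gamma}$ is at least $1/K$.

The matrix $I$ itself may be singular. The true distribution $P_n$ may depend on $n$, and we call the sequence *interior* if it stays in $\mathcal P_{K'}$ for some $K'<K$. From now on, $C$ denotes a generic constant.

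Let $G$ be the standard normal distribution function. Fix $\alpha\in(0,1/2)$ and $\pi\in(\alpha,1)$, and put $z_\alpha=G^{-1}(1-\alpha)$ and $\kappa=z_\alpha+G^{-1}(\pi)$. A lower confidence bound $L_n$ is *honest* if
$$\liminf_{n\to\infty}\inf_{P\in\mathcal P_K}P(L_n\le\theta_0)\ge1-\alpha .$$
We measure its accuracy by the $\pi$-quantile of $\theta_0-L_n$. Upper bounds are obtained by changing the sign of $Z_\theta$.

### 2.1 Distance to the competing models

For functions of time and covariate, let $\langle f,g\rangle=\mathbb E[\Delta\,(fg)(T,Z(T))]$, with seminorm $\|\cdot\|$. If $g$ depends on time only, then $\|g\|^2=\int g^2h\,dt$ and
$$\|g+d'Z\|^2=|d|_I^2+\|g+d'\mu\|^2. \tag{1}$$
Condition (A2) implies
$$|d|\le C(|d_\theta|+|d|_I). \tag{2}$$
For $\delta\ge0$ and bounded $\varphi\in\mathcal M$, define
$$R(\delta;\varphi)=\inf\big\{\|\varphi-\psi+d'Z\|:\ \psi\in\mathcal M,\ d_\theta=\delta\big\},\qquad R(\delta)=R(\delta;\psi_0). \tag{3}$$
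Thus $R(\delta)$ measures how well a monotone Cox model with coefficient $\theta_0-\delta$ can imitate the true one. We write $R_n$ when the distribution is $P_n$.

**Lemma 1.**

(i) *The infimum in (3) is attained at a pair $(d,\psi^*)$ with $|d|+\sup|\psi^*-\varphi|\le C\delta$.*

(ii) *$R(\cdot\,;\varphi)$ is convex and vanishes at zero. Moreover, $R(c\delta;c\varphi)=cR(\delta;\varphi)$ for $c>0$, and $R(\delta;\varphi+k)\le R(\delta;\varphi)$ for bounded $k\in\mathcal M$.*

(iii) *The residual $f^*=\varphi-\psi^*+d'Z$ satisfies $\langle f^*,Z_\gamma\rangle=0$, and $\langle f^*,e^{c\psi^*}k\rangle\le0$ for all $c\in\mathbb R$ and all bounded $k\in\mathcal M$.*

*Proof.* For fixed $d$, by (1), the best $\psi$ is the projection of $\varphi+d'\mu$ on $\mathcal M$. Truncation at $\varphi\pm K|d|$ preserves monotonicity and does not increase the error, so the projection lies between these two functions. Since $R(\delta;\varphi)\le C\delta$, relations (1) and (2) confine $d$ to a ball of radius $C\delta$. This proves (i). Part (ii) holds because $\mathcal M$ is a convex cone.

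For small $\varepsilon>0$, the expression $x+\varepsilon e^{cx}y$ is increasing in both variables on a given bounded rectangle. Hence $\psi^*+\varepsilon e^{c\psi^*}k\in\mathcal M$, and (iii) consists of first order conditions. ∎

The benchmark $\delta_n$ is the positive solution of
$$\sqrt n\,R_n(\delta_n)=\kappa. \tag{4}$$
To attain it we need a mild quantitative form of identifiability.

**(A3)** $R_n((\log n)^{-2})\ge n^{-1/5}$ for all large $n$.

This implies $\delta_n\le(\log n)^{-2}$ for large $n$. It holds whenever $R_n(\delta)\ge c\delta^k$ near zero, for some fixed $c,k>0$.

### 2.2 The confidence bound

Set aside a pilot sample of size $m=\lceil n/\log n\rceil$. Its loglikelihood is
$$\ell_m(\beta,\psi)=\frac1m\sum_{i\le m}\Big[\int(\psi+\beta'Z_i)\,dN_i-\int Y_ie^{\psi+\beta'Z_i}dt\Big],$$
considered for $|\beta|\le K$ and $\psi\in\mathcal M$ with $|\psi|\le K$. Among the pairs at which $\ell_m$ is within $n^{-1/2}\log n$ of its maximum, select measurably one, $(\tilde\beta,\hat\psi)$, with the smallest first coordinate $\tilde\theta$. It exists by Helly's theorem.

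A *guess* is a bounded $\tilde\psi\in\mathcal M$ that depends only on the pilot sample. To form the *default guess*, split $[0,\tau]$ into $k_n=\lceil\log n\rceil$ equal cells and assign to each midpoint the average of $\hat\psi$ over its cell. Then interpolate and extrapolate linearly. If the total increase of the result is at most $1/k_n$, replace it by its value at zero.

Estimate the seminorm by
$$\|f\|_\sim^2=\frac1m\sum_{i\le m}\int f(t,Z_i(t))^2\,Y_i(t)e^{\tilde\psi(t)+\tilde\beta'Z_i(t)}dt .$$
It has a decomposition (1), with ingredients $\tilde I,\tilde\mu,\tilde h$, and Lemma 1 carries over. Let $\tilde R$ be defined by (3) with this seminorm and $\varphi=\tilde\psi$. Solve $\sqrt n\tilde R(\tilde\delta)=\kappa$, let $(\tilde d,\psi^*)$ be a corresponding minimizer, and put
$$r=\tilde\psi-\psi^*+\tilde d'\tilde\mu,\qquad w=r\,\tilde h\,e^{-\psi^*}.$$
Whatever the guess, Lemma 1(iii) with $c=-1$ gives
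$$\int w\lambda\,dt\le0\qquad\text{for every bounded nondecreasing }\lambda. \tag{5}$$

The remaining observations form the main sample. Since $m=o(n)$, we also denote its size by $n$. Let $\Phi_n$ be the empirical version of $\Phi$, and let $E_n$ and $V_n$ be the gradient and Hessian of $\log\Phi_n$. The Cox score, the observed information and the Breslow estimator are
$$U_n(\beta)=\sum_i\int(Z_i-E_n)\,dN_i,\qquad \hat I(\beta)=\frac1n\sum_i\int V_n\,dN_i,\qquad \Lambda_n(\beta,dt)=\frac{\sum_idN_i(t)}{n\Phi_n(\beta,t)}.$$
Let $\hat\beta_b$ maximize the partial likelihood subject to $\theta=b$. With all quantities evaluated at $\hat\beta_b$, define
$$S_n(b)=\tilde\delta\,U_{n,\theta}+n\int w\,d\Lambda_n,\qquad \hat\sigma_n^2(b)=n\,\hat d'\hat I\hat d+\sum_i\int\frac{w^2}{\Phi_n^2}\,dN_i,$$
where $\hat d_\theta=\tilde\delta$ and $(\hat I\hat d)_\gamma+\int wE_{n,\gamma}\,d\Lambda_n=0$. We reject $b$ if these quantities exist and $S_n(b)>z_\alpha\max(\hat\sigma_n(b),\kappa)$. Finally,
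$$\hat L_n=\inf\{b\ge\tilde\theta:\ b\text{ is not rejected}\}.$$
If $w$ is undefined, or if $\tilde\delta+\sup|w|>(\log n)^{-1/2}$, we put $\hat L_n=\tilde\theta$.

## 3. Main results

The results are collected here and proved in later sections. The first one limits the accuracy of every honest procedure.

**Theorem 1.** *Let $L_n$ be honest, let $P_n$ be interior and let $0<\varepsilon_n\to0$. Then*
$$P_n(\theta_0-L_n<\varepsilon_n)\le G\big(\sqrt nR_n(\varepsilon_n)-z_\alpha\big)+o(1).$$
*In particular, if $\delta_n\to0$ and $0<\rho<1$, then $\limsup P_n(\theta_0-L_n<\rho\delta_n)\le G(\rho\kappa-z_\alpha)<\pi$.*

Accordingly, we call $L_n$ *efficient* at $P_n$ if $\liminf P_n(\theta_0-L_n\le\rho\delta_n)\ge\pi$ for every $\rho>1$.

**Theorem 2.**

(i) *For every guess, $\hat L_n$ is honest.*

(ii) *Let $P_n$ be interior and satisfy (A3), with $\psi_0$ not depending on $n$. Suppose that either*

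- *(a) the guess equals $\psi_0$; or*
- *(b) the default guess is used, and $\psi_0$ is constant or is continuously differentiable on $[0,\tau]$ with $\psi_0'>0$.*

*Then $\hat L_n-\theta_0=O_p(\delta_n)$ and, for every $\rho>1$,*
$$\liminf_{n\to\infty}P_n(\theta_0-\hat L_n\le\rho\delta_n)\ge G(\rho\kappa-z_\alpha).$$
*In particular, $\hat L_n$ is efficient.*

Case (a) shows that $\delta_n$ is the exact benchmark at every monotone hazard. Case (b) shows that one procedure reaches it without knowing the hazard, the design or the rate. No continuity of the covariate paths is needed. The proof of Theorem 1 produces a contiguous alternative with coefficient $\theta_0-\delta_n$, so no estimator has error $o_p(\delta_n)$ at both distributions.

We next evaluate $\delta_n$ for a fixed distribution. Condition (A3) holds in both of the following theorems. Let $\mathcal J$ be the collection of maximal open intervals on which $\lambda_0$ is constant.

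**Theorem 3.** *Suppose that $I$ is nonsingular. Then $R(\delta)^2\sim I_+\delta^2$ as $\delta\downarrow0$, so that $\delta_n\sim\kappa(nI_+)^{-1/2}$, where*
$$I_+=\min_{d_\theta=1}\Big[d'Id+\sum_{J\in\mathcal J}\ \inf_{\psi\text{ nondecreasing on }J}\int_J(d'\mu-\psi)^2h\,dt\Big].$$
*Let $I_C=\min_{d_\theta=1}d'Id$ be attained at $d_C$. The Wald bound based on the partial likelihood is efficient if and only if $d_C'\mu$ is almost everywhere equal to a nondecreasing function on each $J\in\mathcal J$.*

Hence monotonicity brings no gain in a regular design when $\lambda_0$ is strictly increasing.

Now take a constant $\lambda_0$, a single nondegenerate time invariant covariate independent of the censoring, and $\theta_0>0$. The derivative of $\mu$ is $-\lambda_0$ times the covariance of $Z$ and $e^{\theta_0Z}$ in the weighted risk set. So $\mu$ is strictly decreasing, and its isotonic regression is a constant. It follows that $I_+=\min_c\|Z-c\|^2$, which is the information for $\theta$ in the *parametric* exponential regression model.

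For $Z\in\{0,1\}$ we have
$$I_C\le\int_0^\infty\min\{1,\exp(\theta_0-xe^{\theta_0})\}\,dx=(1+\theta_0)e^{-\theta_0},$$
while $I_+$ stays away from zero as $\theta_0\to\infty$. The ratio $I_+/I_C$ can therefore be arbitrarily large.

In the next theorem the partial likelihood does not depend on $\theta$ at all.

**Theorem 4.** *Suppose that $Z_\theta(t)=\xi(t)$ is the same nonrandom function for all subjects, that $Z_\gamma$ is time invariant, and that $\psi_0$ is continuously differentiable on $[0,\tau]$ with $\psi_0'>0$.*

(i) *Let $\xi$ be the sum of a Lipschitz function and a step function, with downward jumps of sizes $a_1,\dots,a_l$ at $t_1,\dots,t_l\in(0,\tau)$, where $l\ge1$. Then $R(\delta)^2\sim A\delta^3$ and*
$$\delta_n\sim\Big(\frac{\kappa^2}{An}\Big)^{1/3},\qquad A=\sum_{j=1}^l\frac{a_j^3}{3\psi_0'(t_j)\,[h(t_j-)^{-1/2}+h(t_j+)^{-1/2}]^2}.$$

(ii) *For almost every path $\mathbb W$ of standard Brownian motion, the following holds. If $\xi-\sigma\mathbb W$ is Lipschitz for some $\sigma>0$, then $R(\delta)^2\sim B\delta^4$ and*
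$$\delta_n\sim\Big(\frac{\kappa^2}{Bn}\Big)^{1/4},\qquad B=\frac{\sigma^4}{12}\int_0^\tau\frac{h(t)}{\psi_0'(t)^2}\,dt .$$

Part (ii) covers, for example, Ornstein–Uhlenbeck paths. Inference is conditional on the path, and coverage uses no model for it. Some roughness is necessary: if $\xi$ is Lipschitz, then $R(\delta)=0$ for small $\delta$ and $\theta_0$ is not identified.

The last theorem shows that some restriction on $\psi_0$ in Theorem 2(ii)(b) is unavoidable.

**Theorem 5.** *Let $K>2$, let $Z$ be a time invariant Bernoulli$(1/2)$ variable, and let all censoring occur at $\tau$. No honest $L_n$ is efficient at every $(\theta_0,\psi_0)$ with $\theta_0\in[1,2]$, $\psi_0\in\mathcal M$ and $|\psi_0|\le1$.*

Thus coverage is uniform, but efficiency is pointwise in $\lambda_0$. The proof shows that the gain at a flat hazard is paid for by conservativeness at nearly flat ones. This is consistent with the classical minimax bounds.

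## 4. The lower bound

Let $P_n'$ have the same design as $P_n$, with the log hazard lowered by $f_n(t,Z(t))$. Suppose that $\sup|f_n|\to0$ and $\sqrt n\|f_n\|\to\omega<\infty$. Under $P_n$, the loglikelihood ratio of the sample is
$$-\sum_i\int f_n\,dM_i-\sum_i\int(e^{-f_n}-1+f_n)Y_i\lambda_0e^{\beta_0'Z_i}dt=-\sum_i\int f_n\,dM_i-\frac{\omega^2}2+o_p(1). \tag{6}$$
Indeed, both sums have independent summands that tend to zero uniformly. The second has mean tending to $\omega^2/2$ and variance tending to zero. The first is asymptotically $N(0,\omega^2)$.

*Proof of Theorem 1.* Passing to a subsequence, assume that $\sqrt nR_n(\varepsilon_n)\to\omega$. There is nothing to prove if $\omega=\infty$. Otherwise take $(d,\psi^*)$ from Lemma 1 with $\delta=\varepsilon_n$, and let $P_n'$ have parameters $(\beta_0-d,\psi^*)$. These differ from $(\beta_0,\psi_0)$ by $O(\varepsilon_n)$ uniformly, and so does the information matrix. Hence $P_n'\in\mathcal P_K$ for large $n$.

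Honesty gives $P_n'(L_n>\theta_0-\varepsilon_n)\le\alpha+o(1)$. By (6) with $f_n=f^*$ and the Neyman–Pearson lemma, this event has $P_n$-probability at most $G(\omega-z_\alpha)+o(1)$. The last assertion follows from $R_n(\rho\delta_n)\le\rho R_n(\delta_n)$. ∎

## 5. Expansion of the test statistic

Because $I$ may be singular, errors have to be controlled relative to $|\cdot|_I$. In this section $P_n\in\mathcal P_K$ is arbitrary.

By (A1), the fraction of subjects at risk at $\tau$ exceeds some constant $c>0$ with probability tending to one. We work on this event. Moments are computed after inserting the predictable indicator $\{n^{-1}\sum_iY_i(t)\ge c\}$, which we suppress. Put
$$\bar I_n=\int V_n(\beta_0,t)\Phi_n(\beta_0,t)\lambda_0(t)\,dt,\qquad q_d(t)=\big(d'V_n(\beta_0,t)d\big)^{1/2}\le K|d|.$$

**Lemma 2.** *We have $\mathbb E\,d'\bar I_nd\le|d|_I^2$ and, uniformly in $d,u\in\mathbb R^p$,*
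$$\|q_d\|=|d|_IO_p(1),\qquad \|d'(E_n(\beta_0,\cdot)-\mu)\|=|d|_IO_p(n^{-1/2}),$$
$$d'(\bar I_n-I)u=|d|_I|u|\,O_p(n^{-1/2}).$$
*For $|\beta-\beta_0|\le1$, each $\beta$-derivative of $d'E_n(\beta,t)$ of a fixed positive order is bounded by $Cq_d(t)$, and*
$$|d'(V_n(\beta,t)-V_n(\beta_0,t))u|\le C|\beta-\beta_0|\,q_d(t)q_u(t).$$

The proof is in the appendix.

Now let $\tilde\delta$ and $w$ be nonrandom, with $|\tilde\delta|+\sup|w|\le(\log n)^{-1/2}$. Define
$$a=d'(Z-\mu)+\frac{w}{\Phi(\beta_0,\cdot)},$$
where $d$ is determined by
$$d_\theta=\tilde\delta,\qquad\langle a,Z_\gamma\rangle=(Id)_\gamma+\int w\mu_\gamma\lambda_0\,dt=0. \tag{7}$$
By (A2), $|d|\to0$. Put
$$\Xi_n=\sum_i\int a\,dM_i,\qquad D_n(u)=n\,d'Iu+n\int w\lambda_0e^{u'\mu}dt .$$
The variance of $\Xi_n$ is $\sigma_n^2=n\|a\|^2=n|d|_I^2+n\|w/\Phi\|^2$. Write $s_n=\max(\sigma_n,\kappa)$, and note that $|d|_I+\|w\|\le Cs_n/\sqrt n$.

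**Lemma 3.** *Let $\eta_n\to0$. Uniformly in $|u|\le\eta_n$,*
$$S_n(\theta_0-u_\theta)=\Xi_n+D_n(u)+o_p(s_n)(1+\sqrt n|u|_I),\qquad \hat\sigma_n(\theta_0-u_\theta)=\sigma_n+o_p(s_n).$$

*Proof.* Define
$$S(\beta)=\sum_i\int\Big[d'(Z_i-E_n(\beta,\cdot))+\frac{w}{\Phi_n(\beta,\cdot)}\Big]dN_i .$$
Since $U_{n,\gamma}(\hat\beta_b)=0$, we have $S_n(b)=S(\hat\beta_b)$.

*The martingale part.* Let $M(\beta)$ be the same sum with $dM_i$ in place of $dN_i$. By Lemma 2, its derivatives of orders $1$ to $p+1$ have second moments at most $Cs_n^2$ on the unit ball around $\beta_0$. Sobolev's inequality gives $\sup|\nabla M|=O_p(s_n)$ on this ball, so $M(\beta_0-u)-M(\beta_0)=o_p(s_n)$ uniformly. The predictable variation of $M(\beta_0)-\Xi_n$ is $O_p(s_n^2/n)$. Thus $M(\beta_0-u)=\Xi_n+o_p(s_n)$.

*The compensator.* At $\beta=\beta_0-u$ it equals
$$n\int d'\big(E_n(\beta_0,t)-E_n(\beta,t)\big)\Phi_n(\beta_0,t)\lambda_0\,dt+n\int w\,\frac{\Phi_n(\beta_0,t)}{\Phi_n(\beta,t)}\,\lambda_0\,dt .$$
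By Lemma 2, the first term is $nd'\bar I_nu+O_p(n\eta_n|d|_I|u|_I)$, and $nd'(\bar I_n-I)u=O_p(\eta_ns_n)$. For the second term, note that
$$\log\frac{\Phi_n(\beta_0,t)}{\Phi_n(\beta,t)}=u'E_n(\beta_0,t)+O(q_u(t)^2),\qquad q_u^2\le K\eta_nq_u .$$
So the ratio differs from $e^{u'\mu}$ by a function of norm $o_p(1)|u|_I$. The Cauchy–Schwarz inequality now yields, uniformly in $|u|\le\eta_n$,
$$S(\beta_0-u)=\Xi_n+D_n(u)+o_p(s_n)(1+\sqrt n|u|_I). \tag{8}$$

*Estimation of $\gamma$.* The derivation of (8) did not use (7) or the smallness of $d$. Taking $w=0$ and $d$ a unit vector, we obtain
$$n^{-1}U_n(\beta_0-u)=O_p(n^{-1/2}+|u|_I).$$
Furthermore, $\hat I(\beta_0)=I+o_p(1)$, and the risk set weights change by a bounded factor on the unit ball around $\beta_0$. Hence, with probability tending to one, the eigenvalues of $\hat I_{\gamma\gamma}$ are bounded away from zero on that ball. By concavity of the log partial likelihood, $\hat\beta_b$ exists for $b=\theta_0-u_\theta$, and $\hat u=\beta_0-\hat\beta_b$ satisfies
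$$\hat u_\theta=u_\theta,\qquad|\hat u-u|=O_p(n^{-1/2}+|u|_I)$$
uniformly.

By (7), the gradient of $D_n$ with respect to $u_\gamma$ vanishes at zero. It is therefore $o(n\|w\|)=o(\sqrt ns_n)$ on shrinking balls, so that
$$D_n(\hat u)-D_n(u)=o_p(s_n)(1+\sqrt n|u|_I).$$
Applying (8) at $\hat u$, with a more slowly decreasing $\eta_n$, proves the first statement.

*The variance.* For nonrandom $x\in\mathbb R^p$, the martingale $d'(\hat I(\beta_0)-\bar I_n)x$ has variance at most $C|d|_I^2|x|^2/n$. Take $x=d$ and $x$ a unit vector, and use Lemma 2 and $|d|\to0$. Uniformly on shrinking balls around $\beta_0$, this gives
$$nd'\hat Id=n|d|_I^2+o_p(s_n^2),\qquad \hat Id=Id+o_p(s_n/\sqrt n).$$
The functions $E_n$ and $1/\Phi_n$ are Lipschitz in $\beta$. At $\beta_0$ they have mean squared error $O(1/n)$, uniformly in $t$. Since $\sup|w|\to0$, Chebyshev's inequality gives, on the same balls,
$$\int wE_{n,\gamma}\,d\Lambda_n=\int w\mu_\gamma\lambda_0\,dt+o_p(s_n/\sqrt n),\qquad\sum_i\int\frac{w^2}{\Phi_n^2}\,dN_i=n\|w/\Phi\|^2+o_p(s_n^2).$$
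Comparison with (7) shows that $\hat d-d=o_p(s_n/\sqrt n)$. Hence $\hat\sigma_n^2=\sigma_n^2+o_p(s_n^2)$. ∎

The lemma holds for every sequence of admissible $(\tilde\delta,w)$, and therefore uniformly over them. So it may be applied conditionally on the pilot sample.

## 6. Coverage and efficiency

We need two lemmas about the pilot sample. The first is proved in the appendix.

**Lemma 4.** *We have $\inf_{P\in\mathcal P_K}P(\tilde\theta\le\theta_0)\to1$. Under the conditions of Theorem 2(ii), $\sup|\tilde\psi-\psi_0|\to0$ in probability and, for each $\varepsilon>0$, with probability tending to one,*
$$|\tilde\beta-\beta_0|\le C(\log n)^{-2},\qquad(1+\varepsilon)\psi_0-\tilde\psi\in\mathcal M,\qquad\tilde\psi-(1-\varepsilon)\psi_0\in\mathcal M. \tag{9}$$

**Lemma 5.** *Under the conditions of Theorem 2(ii), uniformly in vectors $x$ and functions $g$ of time with $|x|+\sup|g|\le C(\log n)^{-2}$,*
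$$|x|_{\tilde I}=(1+o_p(1))|x|_I+o_p(n^{-1/2}),\qquad\|x'(\tilde\mu-\mu)\|=o_p(1)|x|_I,$$
$$\|g(\tilde h/h-1)\|=o_p(1)\|g\|+o_p(n^{-1/2}),$$
$$\|g+x'Z\|_\sim=(1+o_p(1))\|g+x'Z\|+o_p(n^{-1/2}).$$

*Proof.* Apply Lemma 2 to the pilot sample. By Lemma 4, $x'\tilde Ix=(1+o_p(1))x'\bar I_mx$. Moreover,
$$\big|(x'\bar I_mx)^{1/2}-|x|_I\big|=|x|\,O_p(m^{-1/2})=o_p(n^{-1/2}).$$
The second relation follows from Lemma 2 and $|x'(\tilde\mu-E_m(\beta_0,\cdot))|\le C|\tilde\beta-\beta_0|q_x$.

By Hoeffding's inequality, the set of $t$ with $|\Phi_m(\beta_0,t)-\Phi(\beta_0,t)|>m^{-1/4}$ has expected Lebesgue measure $O(e^{-c\sqrt m})$. Outside this set $\tilde h/h\to1$ uniformly in probability, and on it $\tilde h/h$ is bounded. This gives the third relation. The fourth follows from the others and (1). ∎

*Proof of Theorem 2.* (i) Take any sequence $P_n\in\mathcal P_K$. By Lemma 4, it suffices to bound the probability that $\theta_0$ is rejected. Condition on the pilot sample. By (5) we have $D_n(0)\le0$. Lemma 3 then shows that rejection implies $\Xi_n>(z_\alpha+o_p(1))s_n$. The variable $\Xi_n/s_n$ is a sum of independent, centred, uniformly small terms, with variance at most one. By Lindeberg's theorem, the rejection probability is at most $\alpha+o(1)$.

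(ii) All statements below hold with probability tending to one. By (9) and Lemma 1(ii),
$$\sqrt nR_n((1+\varepsilon)\delta_n;\tilde\psi)\ge(1+\varepsilon)\kappa,\qquad\sqrt nR_n((1-\varepsilon)\delta_n;\tilde\psi)\le(1-\varepsilon)\kappa .$$
Lemmas 1(i) and 5 give $\tilde R(\delta)=(1+o_p(1))R_n(\delta;\tilde\psi)+o_p(n^{-1/2})$ for $\delta\le2\delta_n$. Therefore
$$\tilde\delta/\delta_n\xrightarrow{p}1,\qquad|\tilde d|+\sup|\psi^*-\tilde\psi|+\sup|r|+\sup|w|\le C\tilde\delta . \tag{10}$$
With $f^*=\tilde\psi-\psi^*+\tilde d'Z$, we also have
$$\kappa^2=n\|f^*\|_\sim^2=n|\tilde d|_{\tilde I}^2+n\|r\|_\sim^2. \tag{11}$$

We first identify the variance. Let $\tilde a=\tilde d'(Z-\mu)+w/\Phi$. Then
$$f^*-\tilde a=\tilde d'(\mu-\tilde\mu)+r\big(1-e^{\psi_0-\psi^*}\tilde h/h\big),$$
which has norm $o_p(n^{-1/2})$ by Lemma 5. Lemma 1(iii) gives $\langle f^*,Z_\gamma\rangle_\sim=0$. Polarizing the last relation of Lemma 5 with the functions $f^*$ and $n^{-1/2}Z_\gamma$, we get $\langle f^*,Z_\gamma\rangle=o_p(n^{-1/2})$. The same then holds for $\tilde a$. By (7) and (A2),
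$$d-\tilde d=o_p(n^{-1/2}),\qquad\sigma_n\xrightarrow{p}\kappa. \tag{12}$$

Next we bound the drift at $u=y\tilde d$, uniformly in $|y|\tilde\delta\le C(\log n)^{-2}$. By (12) and Lemma 5,
$$D_n(y\tilde d)=ny|\tilde d|_{\tilde I}^2+n\int w\lambda_0e^{y\tilde d'\tilde\mu}dt+o_p(|y|).$$
Substituting $\tilde d'\tilde\mu=r+\psi^*-\tilde\psi$, we can write the integral as
$$\langle r,(e^{yr}-1)g\rangle_\sim+\langle r,g\rangle_\sim,\qquad g=e^{(y-1)\psi^*}\,e^{\psi_0-y\tilde\psi}.$$
By (10) and Lemma 4, both $yr$ and $\log g=(y-1)(\psi^*-\tilde\psi)+\psi_0-\tilde\psi$ tend to zero uniformly. The first inner product is thus $y\|r\|_\sim^2(1+o_p(1))$.

The second inner product has a known sign. Fix $y_0>1$. For $y\ge y_0$, (9) shows that $e^{\psi_0-y\tilde\psi}$ is nonincreasing, so $\langle r,g\rangle_\sim=\langle f^*,g\rangle_\sim\ge0$ by Lemma 1(iii). For $y\le0$ that function is nondecreasing, and the inequality is reversed. Together with (11) and Lemma 3, this gives
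$$S_n(\theta_0-y\tilde\delta)\ge\Xi_n+y\kappa^2+o_p(y),\qquad y\ge y_0, \tag{13}$$
$$S_n(\theta_0-y\tilde\delta)\le\Xi_n+y\kappa^2+o_p(1+|y|),\qquad y\le0. \tag{14}$$
Here $\Xi_n$ is asymptotically $N(0,\kappa^2)$, and the critical value is $z_\alpha\kappa+o_p(1)$ uniformly.

Let $1<y_0<\rho$. By (9) and (10), inequality (13) applies simultaneously to all $b\in[\tilde\theta,\theta_0-\rho\delta_n]$. They are all rejected with probability at least $G(y_0\kappa-z_\alpha)-o(1)$. Letting $y_0\uparrow\rho$ proves the stated inequality.

Finally, for any $\rho>0$, (14) shows that $\theta_0+\rho\delta_n$ is rejected with probability at most $G(-\rho\kappa-z_\alpha)+o(1)$. Hence $\hat L_n-\theta_0=O_p(\delta_n)$. ∎

## 7. Evaluation of the bound

Distances in this section are taken in $L_2(h\,dt)$.

*Proof of Theorem 3.* As $\delta\downarrow0$, the sets $\delta^{-1}(\mathcal M-\psi_0)$ increase. Let $\mathcal T$ be the closure of their union. By (1),
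$$R(\delta)^2/\delta^2\ \downarrow\ \min_{d_\theta=1}\big[d'Id+\operatorname{dist}(d'\mu,\mathcal T)^2\big].$$

A function $r$ lies in the polar cone of $\mathcal T$ if and only if it lies in the polar cone of $\mathcal M$ and $\langle r,\psi_0\rangle=0$. In terms of $H(t)=\int_0^trh\,ds$, this means
$$H\ge0,\qquad H(\tau)=0,\qquad\int H\,d\psi_0=0.$$
Equivalently, $H$ is nonnegative and vanishes outside the intervals $J\in\mathcal J$. So $r$ vanishes almost everywhere outside these intervals, and on each of them it is polar to the nondecreasing functions. By the bipolar theorem, $\mathcal T$ consists of the functions that are nondecreasing on each $J$. This proves the formula for $I_+$.

The partial likelihood estimator of $\theta_0$ is asymptotically normal with variance $(nI_C)^{-1}$ (see [1], or use (8) with $w=0$). Its Wald bound is therefore efficient exactly when $I_+=I_C$. Since $d_C$ is the unique minimizer of $d'Id$, this is the stated condition. ∎

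The Brownian case rests on the following lemma, which is proved in the appendix.

**Lemma 6.** *For each compact interval $J\subset[0,\infty)$, with probability one,*
$$\lim_{\varepsilon\downarrow0}\ \varepsilon^{-4}\inf_{\psi\text{ nondecreasing}}\int_J\big(t+\varepsilon\mathbb W(t)-\psi(t)\big)^2dt=\frac{|J|}{12}.$$

*Proof of Theorem 4.* Let $f=\psi_0+\delta\xi$ and $R_0(\delta)=\operatorname{dist}(f,\mathcal M)$. The function $h$ is the product of $\lambda_0e^{\theta_0\xi}$ and a nonincreasing function. It thus has one-sided limits and is Riemann integrable. We first evaluate $R_0$.

In case (i), for small $\delta$, the function $f$ increases between jumps with slope $\psi_0'+O(\delta)$. Choose a level $c_j\in(f(t_j+),f(t_j-))$. Replace $f$ by $c_j$ on the interval around $t_j$ that ends at the nearest crossings of this level on either side. These intervals have length $O(\delta)$ and are disjoint. Choose $c_j$ so that the residual has $h$-integral zero on its interval.

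The residual is first positive and then negative on each interval, so it is polar to $\mathcal M$. It is also orthogonal to the modified function, which is nondecreasing and is therefore the projection of $f$. Put $x_-=f(t_j-)-c_j$ and $x_+=c_j-f(t_j+)$. Then
$$x_-+x_+=\delta a_j,\qquad h(t_j-)x_-^2\sim h(t_j+)x_+^2 .$$
The contribution of this jump to $R_0^2$ is asymptotic to $[h(t_j-)x_-^3+h(t_j+)x_+^3]/(3\psi_0'(t_j))$. Solving for $x_\pm$ and summing gives $R_0^2\sim A\delta^3$.

In case (ii), divide $[0,\tau]$ into $k$ equal intervals $J_j=[s_{j-1},s_j]$. For almost every path, Lemma 6 holds for all these intervals and all $k$, and $\mathbb W$ is Hölder of order $1/3$. Choose $0<b_j^-<\min_{J_j}\psi_0'$ and $b_j^+>\max_{J_j}\psi_0'$. For small $\delta$, the slope of $f-\delta\sigma\mathbb W$ on $J_j$ lies between $b_j^-$ and $b_j^+$.

Adding a nondecreasing function cannot increase the distance to the monotone cone. By Lemma 6, the unweighted squared distance from $f$ to the nondecreasing functions on $J_j$ therefore lies between
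$$(1+o(1))\frac{\delta^4\sigma^4|J_j|}{12(b_j^+)^2}\quad\text{and}\quad(1+o(1))\frac{\delta^4\sigma^4|J_j|}{12(b_j^-)^2}.$$
Multiplying by $\inf_{J_j}h$ and summing gives a lower bound for $R_0^2$.

For an upper bound, truncate the best fit on $J_j$ to $[f(s_{j-1}),f(s_j)]$. The truncated fits together form an element of $\mathcal M$. Truncation adds to the pointwise error at most the distance from $f(t)$ to that range. By Hölder continuity, this distance is $O(\delta^{3/2})$, and it vanishes unless $t$ is within $O(\delta^{3/2})$ of an endpoint. Its squared norm is thus $O(\delta^{9/2})$, which is negligible. Now let $\delta\downarrow0$, then let $b_j^\pm$ tend to the extremes of $\psi_0'$, and finally let $k\to\infty$. We find $R_0^2\sim B\delta^4$.

It remains to show that $R\sim R_0$. Let $r_\delta$ be the residual of the projection of $f$, normalized to have norm one. It is polar to $\mathcal M$ and satisfies $\langle r_\delta,f\rangle=R_0$, so that
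$$-\delta\|\xi\|\le\langle r_\delta,\psi_0\rangle\le0.$$
Any weak limit of $r_\delta$ is therefore polar to $\mathcal T$, which is the whole space because $\mathcal J$ is empty. Hence $r_\delta\to0$ weakly.

The first row and column of $I$ vanish. By (A2), the minimizer in (3) thus has $|d_\gamma|\le CR\le CR_0$. Consequently,
$$R_0\ge R\ge\langle r_\delta,f+d_\gamma'\mu_\gamma\rangle=R_0(1+o(1)).\qquad∎$$

*Proof of Theorem 5.* Suppose that such an $L_n$ exists. The parameter set is compact when $\psi_0$ is given the $L_1$ metric, and on it $\delta_n\le c_0/\sqrt n$ for some constant $c_0$. It is covered by the closed sets
$$F_N=\big\{(\theta_0,\psi_0):P(L_n\ge\theta_0-2c_0/\sqrt n)\ge\pi/2\text{ for all }n\ge N\big\}.$$
By Baire's theorem, some $F_N$ has a nonempty interior. Choose $(\theta_0,\psi_0)$ in this interior, with $\theta_0<2$ and $\psi_0$ a step function with $\sup|\psi_0|<1$.

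As in Section 3, $\mu$ is strictly decreasing. Let $\bar\mu$ be its $h$-average on each step, and put $f=Z-\bar\mu$. Then $I_+=\|f\|^2$.

Let $\rho_n\downarrow1$ so slowly that $A_n=\{L_n>\theta_0-\rho_n\delta_n\}$ has probability at least $\pi-o(1)$. Under $(\theta_0-\rho_n\delta_n,\psi_0+\rho_n\delta_n\bar\mu)$, its probability is at most $\alpha+o(1)$. By (6), these values attain the Neyman–Pearson bound. The uniqueness part of that lemma shows that $A_n$ differs by a set of vanishing probability from
$$\Big\{\frac1{\sqrt n\|f\|}\sum_i\int f\,dM_i>z_\alpha-\kappa\Big\}.$$

Now consider the contiguous parameters $(\theta_0+2c_0/\sqrt n,\ \psi_0(t)+xt/\sqrt n)$, with $x>0$. By Le Cam's third lemma, the standardized sum is asymptotically normal with variance one and mean
$$\big(2c_0\langle f,Z\rangle+x\langle\mu-\bar\mu,t\rangle\big)/\|f\|.$$
Since $\langle\mu-\bar\mu,t\rangle<0$, the limiting probability of $A_n$ is below $\pi/2$ for large $x$. But these parameters eventually lie in $F_N$, so the subset $\{L_n\ge\theta_0\}$ of $A_n$ has probability at least $\pi/2$. This is a contradiction. ∎

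## Appendix

*Proof of Lemma 2.* At $\beta_0$,
$$\Phi_n(E_n-\mu)=\frac1n\sum_iY_ie^{\beta_0'Z_i}(Z_i-\mu),$$
$$\Phi_nV_n=\frac1n\sum_iY_ie^{\beta_0'Z_i}(Z_i-\mu)^{\otimes2}-\Phi_n(E_n-\mu)^{\otimes2}.$$
The two averages have means $0$ and $\Phi v$. For fixed $d$ and $u$, the first four statements follow by computing means and variances, since $\mathbb E\int Y(d'(Z-\mu))^2dt\le C|d|_I^2$. For uniformity, write $d=\sum_jd_jx_j$ in an orthonormal eigenbasis $(x_j)$ of $I$, and use $\sum_j|d_j||x_j|_I\le\sqrt p\,|d|_I$.

The matrix $V_n(\beta,t)$ is the covariance of the $Z_i(t)$ under probabilities proportional to $Y_i(t)e^{\beta'Z_i(t)}$. These differ from the probabilities at $\beta_0$ by factors within $\exp(\pm2K|\beta-\beta_0|)$. A variance is a minimal mean squared deviation, so the quadratic forms compare in the same way. This gives the last inequality.

Finally, the derivatives of $d'E_n$ are joint cumulants of $d'Z$ and coordinates of $Z$. Centring $d'Z$ shows that they are bounded by a multiple of its standard deviation. ∎

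*Proof of Lemma 4.* We claim that $\sup|\ell_m-\mathbb E\ell_m|=O_p(m^{-1/2})$, uniformly over $\mathcal P_K$. For the term $\int\psi\,dN_i$, this follows from integration by parts and the Dvoretzky–Kiefer–Wolfowitz inequality. The term linear in $\beta$ is immediate. The last term contributes at most $e^K\int\sup_\beta|\Phi_m-\Phi|\,dt$, whose mean is $O(m^{-1/2})$ by Sobolev's inequality.

Since $m^{-1/2}=o(n^{-1/2}\log n)$, the true parameter is among the near maximizers with probability tending to one. Then $\tilde\theta\le\theta_0$. Moreover, $e^x-1-x\ge cx^2$ on bounded sets, so that
$$\|\psi_0-\hat\psi+(\beta_0-\tilde\beta)'Z\|^2\le Cn^{-1/2}\log n. \tag{15}$$
Thus $R_n(\theta_0-\tilde\theta)<n^{-1/5}$, and (A3) gives $\theta_0-\tilde\theta\le(\log n)^{-2}$. The bound on $\tilde\beta$ follows from (1) and (2). This settles case (a).

In case (b), relations (1) and (15) show that the cell averages of $\hat\psi-\psi_0$ are uniformly $O(k_n^{-2})$. The interpolant therefore converges uniformly to $\psi_0$, and its slope converges uniformly to $\psi_0'$. If $\psi_0'>0$, it is not replaced by a constant, and (9) follows. If $\psi_0$ is constant, the total increase is $O(k_n^{-2})$, so $\tilde\psi$ is constant as well. ∎

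*Proof of Lemma 6.* Let $f(t)=t+\sigma\mathbb W(t)$ on $[0,L]$, and let $f^*$ be its unweighted isotonic regression. Put
$$r=f-f^*,\qquad H(t)=\int_0^tr,\qquad\Gamma_L(\sigma)=\int_0^Lr^2 .$$
Call the maximal open intervals of constancy of $f^*$ *blocks*. Since $f^*$ is the slope of the greatest convex minorant of $\int f$, the function $H$ is nonnegative and vanishes outside the blocks. So $r$ is orthogonal to every square integrable function of $f^*$. Unless indicated otherwise, $\sigma=1$.

*Moment bounds.* If $t$ lies in a block $(u,v)$ with level $x$, then $f(u)\ge x\ge f(v)$. Define
$$\zeta_t=\sup_{0\le u\le t\le v}\big[\mathbb W(u)-\mathbb W(v)-(v-u)/2\big].$$
Then the block has length at most $2\zeta_t$, while $|r(t)|\le\zeta_t$ and $H(t)\le2\zeta_t^2$. The variable $\zeta_t$ is a sum of two terms, each stochastically dominated by a standard exponential. Its moments are thus bounded uniformly in $t$.

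It follows that $\mathbb E\Gamma_L(1)\le CL$. This expectation is superadditive in $L$, so $\mathbb E\Gamma_L(1)/L$ tends to a finite limit $c$. By Brownian scaling, $\mathbb E\Gamma_L(\sigma)/L\to c\sigma^4$. These functions are convex in $\sigma$, so their derivatives converge:
$$4c=\lim_{L\to\infty}\frac2L\,\mathbb E\int_0^Lr\,\mathbb W\,dt. \tag{16}$$

Write $\mathbb W=\sum_k\eta_kg_k$, where the $\eta_k$ are independent standard normal variables, $g_k(0)=0$, and the derivatives $g_k'$ form an orthonormal basis of $L_2[0,L]$. Then $\partial\Gamma_L/\partial\eta_k=-2\int Hg_k'$. The Gaussian Poincaré inequality [6] gives
$$\operatorname{Var}\Gamma_L(1)\le4\,\mathbb E\int_0^LH^2\le CL. \tag{17}$$

*Integration by parts.* We use a continuous version of the divergence computation of Meyer and Woodroofe [19]. The map $\eta_k\mapsto f^*$ is Lipschitz with values in a Hilbert space, and hence has a strong derivative $\dot f$ almost everywhere [4]. On a block, its difference quotients are nondecreasing for positive increments and nonincreasing for negative ones. So $\dot f$ is constant on blocks. Since $f^*$ is injective outside the closures of the blocks, $\dot f$ is a function of $f^*$.

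Let $F$ be smooth with bounded derivatives. Differentiating $\int rF(f^*)=0$, and using $\int rF'(f^*)\dot f=0$, gives $\int(g_k-\dot f)F(f^*)=0$. Hence $\dot f$ is the conditional average of $g_k$ given $f^*$. That is, it equals the block average of $g_k$ on each block and equals $g_k$ elsewhere. By Stein's identity and $\sum_k(g_k(s)-g_k(t))^2=|s-t|$,
$$\mathbb E\int_0^Lr\,\mathbb W=\sum_k\mathbb E\int_0^L(g_k-\dot f)g_k=\mathbb E\sum_{\text{blocks }b}\frac1{2|b|}\iint_{b\times b}|s-t|\,ds\,dt=\frac16\,\mathbb E\sum_b|b|^2. \tag{18}$$

*Block lengths.* We use the following theorem of Bertoin [5]; see also [9, 18]. Put $\mathbb W=0$ on $(-\infty,0)$, and let $a(x)$ be the largest minimizer over $s\in\mathbb R$ of $\int_0^s(t+\mathbb W(t)-x)\,dt$. Then $(a(x)-a(0))_{x\ge0}$ has the law of the first passage process of $t+\mathbb W(t)$.

This process is a subordinator with mean and variance $x$ at time $x$. Thus $a(x)/x\to1$ almost surely, and the sum of its squared jumps up to $x$ is asymptotic to $x$.

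Fix a small $\varepsilon>0$. For large $L$ and $x\in[\varepsilon L,(1-\varepsilon)L]$, all minimizers lie in $(0,L)$. The blocks with these levels are then exactly the intervals $(a(x-),a(x))$. All other blocks lie within $2\varepsilon L$ of an endpoint of $[0,L]$. Their contribution to $\sum_b|b|^2$ is at most the integral of $2\zeta_t$ over that region, which has mean $O(\varepsilon L)$. The bound $\sum_b|b|^2\le2\int_0^L\zeta_t\,dt$ gives uniform integrability. Letting $L\to\infty$ and then $\varepsilon\downarrow0$, we obtain $\mathbb E\sum_b|b|^2/L\to1$. By (16) and (18), $c=1/12$.

*Conclusion.* By scaling, the normalized infimum in the lemma is distributed as $|J|\,\Gamma_L(1)/L$ with $L=|J|/\varepsilon^2$. Its mean tends to $|J|/12$, and by (17) its variance is $O(\varepsilon^2)$. The Borel–Cantelli lemma gives almost sure convergence along $\varepsilon=1/k$. The infimum is convex in $\varepsilon$ and vanishes at zero, so it is nondecreasing in $\varepsilon$. This extends the convergence to all $\varepsilon\downarrow0$. ∎

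## References

1. Andersen, P. K. and Gill, R. D. (1982). Cox's regression model for counting processes: a large sample study. *Ann. Statist.* 10, 1100–1120.
2. Armstrong, T. B. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86, 655–683.
3. Begun, J. M., Hall, W. J., Huang, W.-M. and Wellner, J. A. (1983). Information and asymptotic efficiency in parametric–nonparametric models. *Ann. Statist.* 11, 432–452.
4. Benyamini, Y. and Lindenstrauss, J. (2000). *Geometric Nonlinear Functional Analysis*, Chapter 5. American Mathematical Society.
5. Bertoin, J. (1998). The inviscid Burgers equation with Brownian initial velocity. *Comm. Math. Phys.* 193, 397–406.
6. Bogachev, V. I. (1998). *Gaussian Measures*. American Mathematical Society.
7. Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence intervals. *Ann. Statist.* 32, 1805–1840.
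8. Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* 41, 722–750.
9. Carraro, L. and Duchon, J. (1998). Équation de Burgers avec conditions initiales à accroissements indépendants et homogènes. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 15, 431–458.
10. Cox, D. R. (1972). Regression models and life-tables. *J. Roy. Statist. Soc. Ser. B* 34, 187–220.
11. Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22, 238–270.
12. Efron, B. (1977). The efficiency of Cox's likelihood function for censored data. *J. Amer. Statist. Assoc.* 72, 557–565.
13. Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.
14. Ketz, P. and McCloskey, A. (2021). Short and simple confidence intervals when the directions of some effects are known. arXiv:2109.08222.
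15. Kiefer, J. and Wolfowitz, J. (1976). Asymptotically minimax estimation of concave and convex distribution functions. *Z. Wahrsch. Verw. Gebiete* 34, 73–85.
16. Lopuhaä, H. P. and Musta, E. (2016). Smoothed isotonic estimators of a monotone baseline hazard in the Cox model. arXiv:1609.06617.
17. Lopuhaä, H. P. and Nane, G. F. (2013). Shape constrained nonparametric estimators of the baseline distribution in Cox proportional hazards model. *Scand. J. Statist.* 40, 619–646.
18. Menon, G. and Srinivasan, R. (2009). Kinetic theory and Lax equations for shock clustering and Burgers turbulence. arXiv:0909.4036.
19. Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in shape-restricted regression. *Ann. Statist.* 28, 1083–1104.
20. Nane, G. F. (2013). A likelihood ratio test for monotone baseline hazard functions in the Cox model. arXiv:1304.1295.
21. Oakes, D. (1977). The asymptotic information in censored survival data. *Biometrika* 64, 441–448.
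22. Paciorek, C. J. (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. *Statist. Sci.* 25, 107–125.
23. Rieder, H. (2014). One-sided confidence about functionals over tangent cones. arXiv:1412.1701.
24. van der Vaart, A. W. (1998). *Asymptotic Statistics*, Chapter 25. Cambridge University Press.
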